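\documentclass[a4paper]{amsart}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cx}{\mathbb{C}^{\times}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Brown measure of $Y_ta$]{The Brown measure of the product of a free unitary Brownian motion by an arbitrary free operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
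We first compute the Brown measure of $Y_ta$, where $Y$ is a free unitary Brownian motion and $a$ is any bounded operator, free from $Y$, whose modulus is not a scalar. Apart from a possible atom at the origin, it has a positive real analytic density on an explicit open set. When $a$ is a projection, this density has an elementary parametrization, which solves the problem left open by Demni and Hamdi. We then extend the result to all the elliptic free multiplicative Brownian motions. Finally, we prove that the eigenvalue distribution of a unitary Brownian motion multiplied by a deterministic matrix converges almost surely to the corresponding Brown measure. This covers truncations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(\mathcal A,\tau)$ be a $W^*$-probability space, with $\tau$ faithful, normal and tracial. For $A\in\mathcal A$, write $|A|^2=A^*A$. The Brown measure of $A$ (\cite{Brown}) is the compactly supported probability measure $\mu_A$ determined by
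\[
\int_\C\log|\lambda-z|^2\,\mu_A(dz)=\lim_{\eps\to0^+}\tau\log(|A-\lambda|^2+\eps^2),\qquad\lambda\in\C.
\]
Thus $4\pi\mu_A$ is the distributional Laplacian of the right-hand side. Driver, Hall and Kemp \cite{DHK} computed this measure for the free multiplicative Brownian motion by means of a Hamilton--Jacobi equation for the regularized potential. Ho and Zhong \cite{HZ} then allowed a unitary initial condition, and Hall and Ho \cite{HH} treated the whole elliptic family with such an initial condition.

Less is known when the initial condition is not unitary. Let $Y=(Y_t)_{t\ge0}$ be a free unitary Brownian motion (\cite{Biane}) and let $P$ be a projection free from $Y$. Demni and Hamdi \cite{DH} enclosed the support of $\mu_{Y_tP}$, the origin aside, in an explicit region, and left open the description of the non-atomic part. Eaknipitsari and Hall \cite{EH} extended this inclusion to non-negative initial conditions and to the elliptic family. They expected it to be an equality, but obtained neither the equality nor the measure. Related spectral results appear in \cite{HH2}. In the additive setting, by contrast, arbitrary initial conditions are handled in \cite{Zhong,BYZ}.

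In this paper, we determine $\mu_{Y_ta}$ for an arbitrary $a\in\mathcal A$ which is $*$-free from $Y$, normal or not. We start with the domain. Let $z\in\Cx:=\C\setminus\{0\}$. If $z-a$ has an inverse $R(z)$ in $L^2(\mathcal A,\tau)$, set
\[
\frac1{T(z)}:=\int_0^1\|zR(z)\|_2^{2\xi}\,\|aR(z)\|_2^{2(1-\xi)}\,d\xi,\qquad f_t(z):=z\exp\Big(\frac t2-t\,\tau(zR(z))\Big).
\]
So $1/T(z)$ is the logarithmic mean of $\|zR(z)\|_2^2$ and $\|aR(z)\|_2^2$. If there is no such inverse, set $T(z)=0$. For $a\geq 0$, these are the lifetime and the map used in \cite{DH,EH}. For $t>0$, define
\[
\Xi_t:=\{z\in\Cx:\ T(z)\ge t\},\qquad\Omega_t:=\Cx\setminus f_t(\Xi_t).
\]
The density at $\lambda=re^{i\theta}$ involves three real unknowns $(u,v,\vt)$, with $u>0$ and $uv>1$. They are subject to
\begin{equation}\label{system}
r\,\tau(q)=\frac{\tau(qa^*a)}r=\frac{\ell}{t\sinh\ell},\qquad\theta=\vt-t\Im\big(e^{-i\vt}\tau(qa)\big),
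\end{equation}
where $q=(ua^*a+v-e^{-i\vt}a-e^{i\vt}a^*)^{-1}$ and $\ell>0$ is given by $2\cosh\ell=ru+v/r$. We write $\tau(\ker a)$ for the trace of the projection onto the kernel of $a$.

\begin{teo}\label{main}
Assume that $a^*a$ is not a scalar and let $t>0$.
\begin{enumerate}
\item The set $\Omega_t$ is open and consists exactly of those $\lambda\neq0$ for which \eqref{system} has a solution. This solution is unique and is real analytic in $(r,\theta)$.
\item With $m(\lambda):=v\tau(q)-e^{i\vt}\tau(qa^*)$ for $\lambda\in\Omega_t$, we have
\[
\mu_{Y_ta}=\tau(\ker a)\,\boldsymbol\delta_0+w_t(\lambda)\,\mathbf 1_{\Omega_t}(\lambda)\,d^2\lambda,\qquad w_t=\frac1{\pi\lambda}\frac{\partial m}{\partial\overline\lambda}.
\]
\item The density $w_t$ is real analytic and strictly positive on $\Omega_t$, and it is bounded outside any neighborhood of the origin.
\end{enumerate}
In particular, the support of $\mu_{Y_ta}$ is $\overline{\Omega_t}$, together with the origin if $\ker a\ne0$.
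\end{teo}

The assumption cannot be removed: if $a^*a$ is a scalar, then $Y_ta$ is a multiple of a unitary and its Brown measure is singular. For a projection, the system \eqref{system} can be solved in parametric form.

\begin{teo}\label{projection}
Let $a=P$ be a projection with $\tau(P)=\alpha\in(0,1)$. For $\ell>0$ and $y\in\R$, set
\[
k=\frac\ell{\sinh\ell},\qquad x=\ell\coth\ell-\frac t2,\qquad j=\frac{\coth\ell-1/\ell}{\coth\ell-\ell/\sinh^2\ell},\qquad\lambda=\frac{x+iy}k\,e^{iy}.
\]
Then $(\ell,y)\mapsto\lambda$ is a diffeomorphism onto $\Omega_t$ from the set where $\lambda\ne0$ and
\begin{equation}\label{domainP}
\frac{1-e^{-2\ell}}{2\ell}<\frac{1-|\lambda|^2}{(1-\alpha)t}<\frac{e^{2\ell}-1}{2\ell}.
\end{equation}
The Brown measure of $Y_tP$ has an atom of mass $1-\alpha$ at the origin, and its density on $\Omega_t$ is
\[
w_t(\lambda)=\frac{1-\alpha}{\pi(1-|\lambda|^2)^2}-\frac{(1-j)k^2}{2\pi t\,[(1+x)(1+jx)+jy^2]}.
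\]
\end{teo}

The first term is the density found by Haagerup and Larsen \cite{HL} for a Haar unitary in place of $Y_t$. The second term does not depend on $\alpha$. We compare $\Omega_t$ with the region of \cite{DH} in Remark \ref{compare}, where we also show that the support may have a hole.

Next, let $\gamma\in\C$ with $|\gamma|\le1$, and let $Z$ be a free elliptic Brownian motion, $*$-free from $a$, with It\^o rules
\[
dZ\,A\,dZ^*=dZ^*A\,dZ=\tau(A)\,dt,\qquad dZ\,A\,dZ=-\gamma\,\tau(A)\,dt.
\]
Let $b_t$ solve $db_t=dZ_t\,b_t-\frac\gamma2b_t\,dt$, $b_0=1$. The value $\gamma=1$ gives $Y_t$, and $\gamma=0$ gives the free multiplicative Brownian motion. Up to passing to the opposite algebra, $b_t$ is the element with parameters $(t,(1-\gamma)t)$ of \cite{HH,EH}.

\begin{teo}\label{elliptic}
Under the assumptions of Theorem \ref{main}, the map
\[
\Phi(\lambda):=\lambda\exp\Big((1-\gamma)t\Big(m(\lambda)-\frac12\Big)\Big)
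\]
is a real analytic diffeomorphism from $\Omega_t$ onto $\Cx\setminus f_{\gamma t}(\Xi_t)$, and
\[
\mu_{b_ta}=\tau(\ker a)\,\boldsymbol\delta_0+\Phi_*\big(w_t\mathbf 1_{\Omega_t}d^2\lambda\big).
\]
In particular, $\mu_{b_ta}$ has a positive real analytic density on $\Cx\setminus f_{\gamma t}(\Xi_t)$ and no other mass in $\Cx$.
\end{teo}

Push-forward relations of this kind were found by Hall and Ho \cite{HH} for unitary $a$, which up to scaling is the case excluded here. For $a\ge0$, Theorem \ref{elliptic} confirms the expectation of \cite{EH} (see Remark \ref{EHrem}).

Our last result concerns the matrix model. Let $U^N$ be the Brownian motion on the unitary group $U(N)$ started at the identity, normalized so that it converges to $Y$.

\begin{teo}\label{matrix}
Let $A_N$ be deterministic $N\times N$ matrices with $\sup_N\|A_N\|<\infty$, converging in $*$-distribution to $a$. For every $t>0$, the empirical eigenvalue distribution of $U^N_tA_N$ converges weakly to $\mu_{Y_ta}$, almost surely.
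\end{teo}

Taking projections for $A_N$, we see that the eigenvalue distribution of the upper left $\lfloor\alpha N\rfloor\times\lfloor\alpha N\rfloor$ corner of $U^N_t$ converges to $\alpha^{-1}w_t\mathbf 1_{\Omega_t}d^2\lambda$, with $w_t$ as in Theorem \ref{projection}. For Haar unitary matrices, the analogous result is due to Petz and R\'effy \cite{PR}. For Brownian motions on $GL(N,\C)$, convergence was proved in \cite{BCKP} using anti-concentration estimates. To our knowledge, the case of truncations of $U^N_t$ was open. Our proof needs no estimate on small singular values. The use of stochastic calculus for this purpose goes back to \'Sniady \cite{Sniady}, and a different device for avoiding such estimates on the original model appears in \cite{CKMYZ}.

The starting point of all the proofs is that the equation of \cite{DH} is a Hamilton--Jacobi equation on the product of the hyperbolic plane by a line. Its solution is therefore a critical value of an explicit function of three variables. We show that the critical point is a nondegenerate saddle, with a uniform estimate in the concave directions, and this allows us to remove the regularization.

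The paper is organized as follows. Section 2 deals with the characteristic curves and with the second variation. Theorem \ref{main} is proved in Section 3 and specialized to projections in Section 4. Sections 5 and 6 contain the proofs of Theorems \ref{elliptic} and \ref{matrix}.

\section{Hamiltonian system for $Y_ta$}
Throughout this section $a\ne0$. We write $\lambda=re^{i\theta}=e^{\rho+i\theta}$ with $\theta\in\R$, and $\partial=\frac12(\partial_\rho-i\partial_\theta)=\lambda\partial_\lambda$.

\subsection{The PDE for $S$}
For $\eps>0$, set
\[
S^\gamma(t,\lambda,\eps):=\tau\log(|b_ta-\lambda|^2+\eps^2),\qquad S:=S^1.
\]
The next equation is known for unitary and for non-negative $a$ (\cite{DHK,HH,DH,EH}). We include the computation, since we need it for every $a$ and for matrices as well.

\begin{pro}\label{pde}
With $n=\lambda\partial_\lambda S^\gamma$ and $\tilde n=n+\frac\eps2\partial_\eps S^\gamma$, we have
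\begin{equation}\label{pde1}
\partial_tS^\gamma=\frac{r^2}4(\partial_\eps S^\gamma)^2+\Re(n^2-n)+\Re\big((\gamma-1)(\tilde n^2-\tilde n)\big).
\end{equation}
\end{pro}
\begin{proof}
Let $B=b_ta$, $D=B-\lambda$ and $Q=(D^*D+\eps^2)^{-1}$. Then
\[
d(D^*D)=D^*dZ\,B+B^*dZ^*D+\big(B^*B-\Re(\gamma D^*B)\big)dt.
\]
The free It\^o formula reads
\[
dS^\gamma=\tau\big(Q\,d(D^*D)\big)-\tfrac12\tau\big(Q\,d(D^*D)\,Q\,d(D^*D)\big).
\]
As in \cite{DH}, it follows for large $\eps$ from the formula for moments, and for all $\eps>0$ by analytic continuation. With $g=\tau(QD^*B)$, it gives
\[
\partial_tS^\gamma=\tau(QB^*B)\big(1-\tau(QD^*D)\big)+\Re\big(\gamma(g^2-g)\big).
\]
Now $n=-\lambda\tau(QD^*)$ and $\tilde n-n=\eps^2\tau(Q)$. Hence
\[
\tau(QD^*D)=1-\eps^2\tau(Q),\qquad g=1-\tilde n,\qquad\tau(QB^*B)=1+(r^2-\eps^2)\tau(Q)-2\Re n,
\]
and \eqref{pde1} follows by substitution.
\end{proof}

The derivatives of $S^\gamma$ in $(\lambda,\eps)$ are continuous in $t$, so \eqref{pde1} shows that $S^\gamma$ is smooth for $t\geq0$, $\eps>0$. From now until Section 5 we take $\gamma=1$.

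\subsection{Characteristic curves}
Equip $\HH=\{p=(\eps,r):\eps\in\R,\ r>0\}$ with the hyperbolic metric $r^{-2}(d\eps^2+dr^2)$. The subset $\HH_+=\{\eps>0\}$ is geodesically convex. For the function $W(t,p,\theta):=S(t,\lambda,\eps)-\log r+t/4$, equation \eqref{pde1} becomes
\begin{equation}\label{HJ}
\partial_tW=\frac14\big(|\nabla W|^2-(\partial_\theta W)^2\big)\qquad\text{on }\HH_+\times\R,
\end{equation}
where $\nabla$ is the hyperbolic gradient. The characteristics are the solutions of $\dot p=-\frac12\nabla W$, $\dot\theta=\frac12\partial_\theta W$. Differentiating \eqref{HJ} shows that, along them, $\nabla W$ is parallel and $\partial_\theta W$ is constant. Accordingly, we call \emph{trajectory} issued from $(p_0,\vt)\in\HH_+\times\R$ the curve
\[
t\longmapsto\Big(\exp_{p_0}\Big(-\frac t2\nabla W(0,p_0,\vt)\Big),\ \vt+\frac t2\partial_\theta W(0,p_0,\vt)\Big)\in\HH\times\R.
\]
It is a characteristic as long as it remains in $\HH_+\times\R$.

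We parametrize the initial point $p_0\in\HH_+$ and the final point $p\in\HH$ by
\[
p_0=\Big(\frac\eta u,\frac1u\Big),\quad\eta=\sqrt{uv-1},\quad u>0,\quad uv>1;\qquad\qquad p=(\delta r,r),\quad\delta\in\R.
\]
Then $W(0,p_0,\vt)=\tau\log M$, where
\[
M:=ua^*a+v-e^{-i\vt}a-e^{i\vt}a^*=u\big(|a-e^{i\vt}/u|^2+\eta^2/u^2\big),\qquad q:=M^{-1}.
\]
The distance $\ell$ between $p_0$ and $p$ is given by
\[
\cosh\ell=c:=\frac12\Big((1+\delta^2)ru+\frac vr\Big)-\delta\eta.
\]
Consider the real analytic function
\[
G(u,v,\vt;t,\rho,\theta,\delta):=\tau\log M-\frac{\ell^2}t+\frac{(\theta-\vt)^2}t.
\]
By a \emph{critical point} we mean a critical point of $G$ in the variables $(u,v,\vt)$. The gradient of $\ell^2$ in $p_0$ is $-2\exp_{p_0}^{-1}(p)$. Hence $(u,v,\vt)$ is critical if and only if the trajectory issued from $(p_0,\vt)$ is at $(p,\theta)$ at time $t$.

We shall use the notations
\begin{gather*}
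\kappa=\frac\ell{t\sinh\ell},\qquad\beta=\frac{2(\ell\coth\ell-1)}{t\sinh^2\ell},\qquad L=\frac{2\ell}t,\qquad\sigma=\frac\delta\eta,\\
\omega+i\omega'=e^{-i\vt}\tau(qa),\qquad\Lambda=u\tau(qa^*a)+v\tau(q),\qquad\nu=\sqrt{\tau(q)\tau(qa^*a)}.
\end{gather*}
The first and second derivatives of $-\ell^2/t$ with respect to $c$ are $-2\kappa$ and $\beta$. The identity $\tau(qM)=1$ reads $\Lambda=1+2\omega$. The critical point equations are
\begin{equation}\label{crit}
\tau(q)=2\kappa c_v=\kappa\Big(\frac1r-\sigma u\Big),\qquad\tau(qa^*a)=2\kappa c_u=\kappa\big((1+\delta^2)r-\sigma v\big),\qquad\theta-\vt=-t\omega',
\end{equation}
where subscripts denote partial derivatives. For $\delta=0$, this is the system \eqref{system}.

For $\delta>0$, set $s_\delta(t,\lambda):=S(t,\lambda,\delta|\lambda|)$ and $m_\delta:=\partial s_\delta$.

\begin{pro}\label{char}
For $t>0$ and $\delta>0$, there is exactly one critical point. It depends smoothly on the parameters, and at this point
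\begin{gather}
s_\delta=\rho-\frac t4+G,\qquad|\nabla W(t,p,\theta)|=L,\qquad\partial_\theta W(t,p,\theta)=-2\omega',\label{value}\\
m_\delta=\frac12-\kappa c_\rho-\frac it(\theta-\vt)=v\tau(q)-e^{i\vt}\tau(qa^*).\label{mdelta}
\end{gather}
\end{pro}
\begin{proof}
Run the characteristic backward from $(t,p,\theta)$. It has constant speed, and $\dot\eps=-\frac12r^2\partial_\eps W<0$. It therefore stays in a compact subset of $\HH_+\times\R$ and reaches time $0$, at a critical point which is smooth in the parameters. Conversely, the trajectory issued from any critical point stays in $\HH_+\times\R$ up to time $t$, by convexity. So it is this characteristic, which proves uniqueness.

Along the characteristic, the derivative of $W$ is the constant $-\frac14(|\nabla W|^2-(\partial_\theta W)^2)$. Moreover $\ell=\frac t2|\nabla W|$ and $\theta-\vt=\frac t2\partial_\theta W$. This gives \eqref{value}. Differentiating the critical value gives the first formula in \eqref{mdelta}. The second follows from $\Lambda=1+2\omega$ and \eqref{crit}, which yields $2\kappa c_\rho=u\tau(qa^*a)-v\tau(q)$.
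\end{proof}

\subsection{A priori bounds}
\begin{lem}\label{bounds}
At a critical point, with any $\delta\in\R$, we have $\ell>0$ and
\begin{equation}\label{ident}
\Lambda=2\kappa(c-\sigma),\qquad L^2=\Lambda^2-4\nu^2.
\end{equation}
If $\delta\ge0$, then moreover
\begin{equation}\label{ineq}
|\omega+i\omega'|\le\nu\le\kappa<\frac1t,\qquad L\geq\tanh\frac\ell2,\qquad\beta\le4\Gamma(\ell)\kappa^2,
\end{equation}
where $\Gamma(\ell):=(\coth\ell-1/\ell)\coth(\ell/2)<1$.
\end{lem}
\begin{proof}
Using $uv=1+\eta^2$ and $\delta=\sigma\eta$, we get from \eqref{crit}
\[
\Lambda=2\kappa(c-\sigma),\qquad\nu^2=\kappa^2(1-2\sigma c+\sigma^2).
\]
Hence $\Lambda^2-4\nu^2=4\kappa^2\sinh^2\ell=L^2$. This is positive, because $\Lambda\ge2\sqrt{uv}\,\nu>2\nu$.

Let $\delta\ge0$. Since $\Lambda>0$, we have $0\le\sigma<c$, whence $\nu\le\kappa$. The Cauchy--Schwarz inequality gives $|\tau(qa)|\le\nu$. In particular $(\Lambda-1)^2\le4\nu^2=\Lambda^2-L^2$, so that
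\[
L^2+1\le2\Lambda\le4\kappa c=2L\coth\ell.
\]
The smaller root of $X^2-2X\coth\ell+1$ is $\tanh(\ell/2)$, so $L\ge\tanh(\ell/2)$. Finally, $\beta/(4\kappa^2)=(\coth\ell-1/\ell)/L\le\Gamma(\ell)$. We have $\Gamma(\ell)<1$ because $\coth\ell-\tanh(\ell/2)=1/\sinh\ell<1/\ell$.
\end{proof}

For $\delta\ge0$, the lemma gives $2\ell\tanh(\ell/2)\le t$ and $|\theta-\vt|\le1$. Thus $\ell$ is bounded in terms of $t$. Since $\Gamma(0^+)=2/3$, the number $\Gamma(\ell)$ is bounded away from $1$. If $(t,\rho,\theta)$ ranges over a compact subset of $(0,\infty)\times\R^2$ and $0\le\delta\le1$, then the critical points stay in a compact subset of $(0,\infty)^2\times\R$. The words ``locally uniformly'' will refer to such ranges. Also, $|2\kappa c_\rho|\le\Lambda\le2c/t$, so $m_\delta$ is bounded by a constant depending only on $t$.

Write $s(t,\lambda):=\tau\log|Y_ta-\lambda|^2$, or simply $s(\lambda)$.

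\begin{cor}\label{atom}
The function $S$ extends continuously to $\{t>0,\ \lambda\ne0,\ \eps\ge0\}$, with value $s$ at $\eps=0$. Moreover $\mu_{Y_ta}(\{0\})=\tau(\ker a)$.
\end{cor}
\begin{proof}
By \eqref{value}, \eqref{ineq} and \eqref{HJ}, the function $W$ is Lipschitz on $[t_1,t_2]\times\HH_+\times\R$ whenever $0<t_1<t_2$. This proves the first claim.

The hyperbolic distance between $(0,r)$ and $(r,r)$ does not depend on $r$. Hence $s(\lambda)=S(t,\lambda,r)+O(1)$, uniformly in $\lambda\ne0$. Since
\[
\tfrac13(a^*a+r^2)\le|Y_ta-\lambda|^2+r^2\le3(a^*a+r^2),
\]
we obtain $s(\lambda)=\tau\log(a^*a+r^2)+O(1)$. The mean of $s$ on the circle $|\lambda|=r$ equals $\int\log\max(r^2,|z|^2)\,\mu_{Y_ta}(dz)$. It remains to divide by $\log r^2$ and let $r\to0$.
\end{proof}

\subsection{The second variation}
For $H\in\mathcal A$, set $\|H\|_q:=\|q^{1/2}Hq^{1/2}\|_2$. Note that
\[
\|H\|_q\ge|\tau(qH)|,\qquad\|H\|_q\ge\|H\|_2/\|M\|.
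\]
For self-adjoint $H$, the first two derivatives of $\tau\log M$ in the direction $H$ are $\tau(qH)$ and $-\|H\|_q^2$. We denote by $G''$ the Hessian of $G$ in $(u,v,\vt,\rho,\theta)$, viewed as a quadratic form in $(\dot u,\dot v,\dot\vt,\dot\rho,\dot\theta)$.

\begin{pro}\label{saddle}
Assume that $a^*a$ is not a scalar. At a critical point with $\delta\ge0$:
\begin{enumerate}
\item $G''(\dot u,\dot v,0,0,0)\le-c_0(\dot u^2+\dot v^2)$, where $c_0>0$ is locally uniform;
\item $\partial_\vt^2G\ge2/t-2\kappa>0$.
\end{enumerate}
In particular, the Hessian of $G$ in $(u,v,\vt)$ is invertible.
\end{pro}
\begin{proof}
(1) Let $H=\dot u\,a^*a+\dot v$, and let $\dot c,\ddot c$ be the derivatives of $c$ in the direction $(\dot u,\dot v)$. The function $\eta$ is concave and $\delta\ge0$, so $\ddot c\ge0$. By \eqref{crit}, $2\kappa\dot c=\tau(qH)$. Using \eqref{ineq}, we get
\[
G''=-\|H\|_q^2+\beta\dot c^2-2\kappa\ddot c\le-(1-\Gamma(\ell))\|H\|_q^2\le-\frac{1-\Gamma(\ell)}{\|M\|^2}\,\|\dot u\,a^*a+\dot v\|_2^2.
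\]
The claim follows, since $a^*a$ and $1$ are linearly independent.

(2) Replacing $a$ by $e^{-i\vt}a$, we may assume $\vt=0$. Then
\[
\partial_\vt^2G=2\omega-4\|\Im a\|_q^2+2/t.
\]
Let $A=u^{1/2}a-u^{-1/2}$. We have $A^*A\le M$, so $\|Aq^{1/2}\|\le1$. For every $k>0$,
\[
\Im\big((a^*+k)A\big)=(ku^{1/2}+u^{-1/2})\Im a,\qquad(ku^{1/2}+u^{-1/2})^2\ge4k.
\]
Consequently,
\[
4k\|\Im a\|_q^2\le\|(a^*+k)A\|_q^2\le\|q^{1/2}(a^*+k)\|_2^2=\tau(qa^*a)+2k\omega+k^2\tau(q).
\]
Optimizing in $k$ gives $4\|\Im a\|_q^2\le2\nu+2\omega$, and (2) follows from $\nu\le\kappa$.

The $(u,v)$ block is negative definite, so its Schur complement is at least $\partial_\vt^2G>0$. This proves the last assertion.
\end{proof}

\section{The Brown measure of $Y_ta$}
In this section, $a^*a$ is not a scalar. Let $\mathcal O_t$ be the set of $\lambda\ne0$ for which \eqref{system} has a solution. We shall see in Proposition \ref{bijection} that $\mathcal O_t=\Omega_t$.

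\subsection{Regularity of the potential}
\begin{pro}\label{inside}
The set $\mathcal O_t$ is open. For $\lambda\in\mathcal O_t$, the solution of \eqref{system} is unique and real analytic in $(\rho,\theta)$. It is the limit of the critical points with parameters $(t',\rho',\theta',\delta)\to(t,\rho,\theta,0^+)$. On $\mathcal O_t$, we have
\[
s=\rho-\frac t4+G,\qquad\partial s=v\tau(q)-e^{i\vt}\tau(qa^*).
\]
\end{pro}
\begin{proof}
By Proposition \ref{saddle} and the implicit function theorem, any solution extends analytically to a critical point for all parameters close to $(t,\rho,\theta,0)$. For $\delta>0$, this must be the unique critical point of Proposition \ref{char}. All the assertions follow by letting $\delta\to0^+$.
\end{proof}

The Hessian of a nondegenerate critical value is the stationary value of $G''$ with respect to $(\dot u,\dot v,\dot\vt)$. By Proposition \ref{saddle}, the Hessian of $s_\delta$ in $(\rho,\theta)$ is thus
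\begin{equation}\label{minmax}
s_\delta''(\dot\rho,\dot\theta)=\min_{\dot\vt}\ \max_{\dot u,\dot v}\ G''(\dot u,\dot v,\dot\vt,\dot\rho,\dot\theta).
\end{equation}
The same formula, with $\delta=0$, holds for $s$ on $\mathcal O_t$.

\begin{pro}\label{C11}
The Hessians $s_\delta''$, $\delta>0$, are bounded from above, locally uniformly. The function $s$ is $C^1$ on $\Cx$, and $m:=\partial s$ is locally Lipschitz. Moreover, $m_\delta(t',\cdot)\to m$ uniformly on compact subsets of $\Cx$ as $(t',\delta)\to(t,0^+)$.
\end{pro}
\begin{proof}
Choose $\dot\vt=0$ in \eqref{minmax}. By Proposition \ref{saddle},
\begin{align*}
G''\le{}&-c_0(\dot u^2+\dot v^2)+2\dot\rho\big[\beta c_\rho(c_u\dot u+c_v\dot v)-2\kappa(c_{\rho u}\dot u+c_{\rho v}\dot v)\big]\\
&+(\beta c_\rho^2-2\kappa c_{\rho\rho})\dot\rho^2+\frac2t\dot\theta^2.
\end{align*}
All the coefficients are locally uniformly bounded. Indeed, the derivatives in $\rho$ do not involve $\eta$, while \eqref{crit} gives $0<c_u\le(1+\delta^2)r/2$ and $0<c_v\le1/(2r)$. Maximizing over $(\dot u,\dot v)$ yields $s''_\delta\le C$.

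By Corollary \ref{atom}, $s_\delta(t',\cdot)\to s$ locally uniformly, so $s''\le C$ locally in the sense of distributions. Since $s$ is subharmonic, its second derivative in any direction is at least the opposite of its second derivative in the orthogonal direction. Hence $s''\geq-C$, and $m$ is locally Lipschitz.

Finally, the functions $\frac C2(\rho^2+\theta^2)-s_\delta$ are locally convex and converge to a $C^1$ function. Their gradients therefore converge locally uniformly (\cite[Theorem 25.7]{Rock}).
\end{proof}

In particular, the restriction of $\mu_{Y_ta}$ to $\Cx$ is absolutely continuous, with locally bounded density $(\pi\lambda)^{-1}\partial m/\partial\overline\lambda$.

\subsection{The regions $\Omega_t$}
\begin{lem}\label{limit}
Let $(t_n,\rho_n,\theta_n,\delta_n)\to(t,\rho,\theta,0)$ with $\delta_n>0$ and $t>0$. Assume that the critical points $(u_n,v_n,\vt_n)$ converge to $(u,v,\vt)$. Then $uv=1$ if and only if $\lambda\notin\mathcal O_t$. In that case, $z:=e^{i\vt}/u$ belongs to $\Xi_t$ and
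\begin{equation}\label{outside}
m(\lambda)=\tau(zR(z)),\qquad z=\lambda e^{t(m(\lambda)-1/2)},\qquad\|R(z)\|_2^2\le\frac1{t|\lambda z|}.
\end{equation}
In particular, $\lambda=f_t(z)$.
\end{lem}
\begin{proof}
If $uv>1$, the limit solves \eqref{system}. If $\lambda\in\mathcal O_t$, then $uv>1$ by Proposition \ref{inside}. This proves the equivalence.

Assume $uv=1$. Then $\ell_n\to\ell=|\log(r/|z|)|$ and $\kappa_n\to\kappa$, with the convention $\kappa=1/t$ if $\ell=0$. Set
\[
z_n=e^{i\vt_n}/u_n,\qquad R_n=u_nq_n(z_n-a)^*.
\]
We have $R_nR_n^*\le u_nq_n$, so \eqref{crit} gives
\[
\limsup_n\|R_n\|_2^2\le\frac\kappa{r|z|},\qquad\limsup_n\|aR_n\|_2^2\le\frac{\kappa r}{|z|}.
\]
Since $\tau(q_n)$ is bounded, $R_n(z_n-a)=1-\eta_n^2q_n/u_n$ tends to $1$ in $L^1$. Every weak limit point of $(R_n)$ in $L^2$ is then a left inverse of $z-a$, hence its inverse because $\mathcal A$ is finite. Thus $R(z)$ exists, $R_n\to R(z)$ weakly, and
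\[
\|zR(z)\|_2^2\le\kappa|z|/r,\qquad\|aR(z)\|_2^2\le\kappa r/|z|.
\]
The first inequality gives the bound in \eqref{outside}. The logarithmic mean of the two right-hand sides is $\kappa\sinh\ell/\ell=1/t$, so $T(z)\ge t$.

We now pass to the limit in \eqref{mdelta}, using Proposition \ref{C11}. The second expression there equals $z_n\tau(R_n)+\eta_n^2\tau(q_n)/u_n$, which tends to $\tau(zR(z))$. The first one tends to
\[
\frac12+\frac1t\Big(\log\frac{|z|}r+i(\vt-\theta)\Big).
\]
This proves \eqref{outside}.
\end{proof}

\begin{pro}\label{bijection}
The map $f_t$ is a bijection from $\Xi_t$ onto $\Cx\setminus\mathcal O_t$, with inverse $\lambda\mapsto\lambda e^{t(m(\lambda)-1/2)}$. In particular, $\mathcal O_t=\Omega_t$.
\end{pro}
\begin{proof}
If $\lambda\in\Cx\setminus\mathcal O_t$, take $\delta_n\to0^+$ and extract a convergent subsequence of critical points. Lemma \ref{limit} shows that $z=\lambda e^{t(m(\lambda)-1/2)}$ lies in $\Xi_t$ and that $f_t(z)=\lambda$.

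Conversely, let $z\in\Xi_t$, and set $x=\|zR(z)\|_2^2$ and $y=\|aR(z)\|_2^2$. Fix $u=1/|z|$, $\vt=\arg z$ and $0<t'<t$. For $v>|z|$, consider the trajectory issued from $(u,v,\vt)$. Its position at time $t'$ defines parameters $(\rho',\theta',\delta)$, with $\delta\in\R$, for which $(u,v,\vt)$ is critical. By \eqref{ident}, we have $\delta>0$ if and only if
\[
\Lambda<L\coth(t'L/2),\qquad\text{where }L=\sqrt{\Lambda^2-4\nu^2}.
\]
As $v\downarrow|z|$, monotone convergence gives $\Lambda\to x+y$ and $\nu^2\to xy$, hence $L\to|x-y|$. The limiting inequality
\[
x+y<(x-y)\coth\big(t'(x-y)/2\big),
\]
whose right-hand side is $2/t'$ if $x=y$, is equivalent to $t'<T(z)$. So it holds. Therefore $\delta>0$ for $v$ close to $|z|$, and $\delta=\sigma\eta<c\eta$ tends to $0$.

Choose $t_n\uparrow t$, and then $v_n\downarrow|z|$ fast enough. The corresponding $(\rho_n,\theta_n)$ are bounded by Lemma \ref{bounds}, so we may assume that they converge to some $(\rho,\theta)$. By Lemma \ref{limit}, the point $\lambda=e^{\rho+i\theta}$ is not in $\mathcal O_t$, it equals $f_t(z)$, and $z=\lambda e^{t(m(\lambda)-1/2)}$.
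\end{proof}

The next argument requires no information on the boundary of $\Omega_t$.

\begin{pro}\label{nomass}
The set $E:=\Cx\setminus\Omega_t$ has zero $\mu_{Y_ta}$-measure.
\end{pro}
\begin{proof}
Let $z(\lambda)=\lambda e^{t(m(\lambda)-1/2)}$. For $\lambda,\lambda'\in E$, write $z=z(\lambda)$ and $z'=z(\lambda')$. By \eqref{outside} and the resolvent identity,
\[
m(\lambda')-m(\lambda)=\tau\big(aR(z')-aR(z)\big)=-(z'-z)\,\tau\big(aR(z')R(z)\big).
\]
Let $\lambda'\to\lambda$ within $E$. Then $R(z')$ is bounded in $L^2$ by \eqref{outside}, and $R(z')(z-a)\to1$. Hence $R(z')\to R(z)$ weakly. With $k=-\tau(aR(z)^2)$, we get
\[
m(\lambda')-m(\lambda)=(k+o(1))(z'-z).
\]
Almost every $\lambda\in E$ is a Lebesgue density point of $E$ at which the Lipschitz function $m$ is differentiable. At such a point,
\[
dm=k\,dz=kz\Big(\frac{d\lambda}\lambda+t\,dm\Big),\qquad\text{that is,}\qquad(1-tkz)\,dm=kz\,\frac{d\lambda}\lambda.
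\]
The numbers $1-tkz$ and $kz$ cannot both vanish. Thus $1-tkz\ne0$ and $dm$ is a multiple of $d\lambda$. So the density $(\pi\lambda)^{-1}\partial m/\partial\overline\lambda$ vanishes almost everywhere on $E$.
\end{proof}

\subsection{Two inequalities on $\Omega_t$}
The first inequality below is the positivity of the density. The second will be used in Section 5.

\begin{pro}\label{positive}
On $\Omega_t$, we have $s_{\rho\rho}+s_{\theta\theta}>0$ and $s_{\theta\theta}<1/t$.
\end{pro}
\begin{proof}
Fix $\lambda\in\Omega_t$. Multiplying $a$ and $\lambda$ by $e^{-i\vt}/r$, we may assume that $r=1$ and $\vt=0$. Then
\[
\tau(q)=\tau(qa^*a)=\kappa,\qquad c=\frac{u+v}2,\qquad c_\rho=\frac{u-v}2,\qquad\Lambda=2\kappa c=1+2\omega.
\]
Extend $G''$ to complex vectors as a Hermitian form. With $H=\dot u\,a^*a+\dot v+i\dot\vt(a-a^*)$, it reads
\begin{multline}\label{form}
G''=-\|H\|_q^2+2\omega|\dot\vt|^2+\beta\Big|\frac{\dot u+\dot v}2+c_\rho\dot\rho\Big|^2\\
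-2\kappa\Big(\Re\big((\dot u-\dot v)\overline{\dot\rho}\big)+c|\dot\rho|^2\Big)+\frac2t|\dot\theta-\dot\vt|^2.
\end{multline}

\emph{First inequality.} Real and imaginary parts decouple in \eqref{form}. So, by \eqref{minmax}, $s_{\rho\rho}+s_{\theta\theta}$ is the min-max of $G''$ over complex $\dot\vt,\dot u,\dot v$, for $(\dot\rho,\dot\theta)=(1,i)$. Since the minimum is attained, it suffices to find for each $\dot\vt=i\zeta$, $\zeta\in\C$, a pair $(\dot u,\dot v)$ with $G''>0$. We take
\[
\dot u=-\zeta u+k(\zeta-1),\qquad\dot v=\zeta v-k(\zeta-1),\qquad k=2\kappa\eta^2.
\]
Introduce
\[
V=\begin{pmatrix}a\\1\end{pmatrix},\qquad\mathsf M=\begin{pmatrix}u&-1\\-1&v\end{pmatrix},\qquad\mathsf J=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad\mathsf N=\mathsf J\big(\zeta\mathsf M-k(\zeta-1)\big).
\]
Then $M=V^*\mathsf MV$ and $H=V^*\mathsf NV$. The column $I=\mathsf M^{1/2}Vq^{1/2}$ is an isometry, and $q^{1/2}H^*q^{1/2}=I^*\mathsf M^{-1/2}\mathsf N^*Vq^{1/2}$. Therefore
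\begin{equation}\label{levi}
\|H\|_q^2\le\tau\big(qV^*\mathsf N\mathsf M^{-1}\mathsf N^*V\big).
\end{equation}
Equality forces $\mathsf M^{-1}\mathsf N^*V=VB$ for some $B\in\mathcal A$. For $\zeta=1$, this says $\mathsf JV=VB$, which implies $B=1$ and $a=0$. So \eqref{levi} is strict for $\zeta=1$.

The linear form $\mathsf X\mapsto\tau(qV^*\mathsf XV)$ takes the values $2\kappa c+2\omega$, $2\kappa$ and $\eta^{-2}$ at $\mathsf{JMJ}$, at the identity and at $\mathsf J\mathsf M^{-1}\mathsf J$ respectively. The right-hand side of \eqref{levi} is thus
\[
(2\kappa c+2\omega)|\zeta|^2-4\kappa k\Re\big(\overline\zeta(\zeta-1)\big)+k^2\eta^{-2}|\zeta-1|^2.
\]
Insert this in \eqref{form}, together with $\dot u+\dot v=-2\zeta c_\rho$ and $\dot u-\dot v=-2c\zeta+2k(\zeta-1)$. We obtain
\[
G''\ge|\zeta-1|^2\Big(4\kappa k-\frac{k^2}{\eta^2}+\beta c_\rho^2+\frac2t-2\kappa c\Big)=|\zeta-1|^2\,\eta^2(4\kappa^2-\beta),
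\]
where we used $2\kappa c-2/t=\beta(c^2-1)$ and $c^2-1-c_\rho^2=\eta^2$. By \eqref{ineq}, this is positive for $\zeta\ne1$. For $\zeta=1$, the inequality is strict. Hence $G''>0$ in all cases.

\emph{Second inequality.} Take $(\dot\rho,\dot\theta)=(0,1)$ and $\dot\vt=1/2$ in \eqref{minmax}. By homogeneity, $s_{\theta\theta}\le\frac14(\Theta+2/t)$, where
\[
\Theta=\max_{\dot u,\dot v\in\R}\big(2\omega+\beta\dot c^2-\|\dot u\,a^*a+\dot v+i(a-a^*)\|_q^2\big),\qquad\dot c=\frac{\dot u+\dot v}2.
\]
The norm is at least $|2\kappa\dot c-2\omega'|$, and $\omega'^2\le\kappa^2-\omega^2$. Maximizing in $\dot c$ gives
\[
\Theta\le2\omega+\frac{4\beta(\kappa^2-\omega^2)}{4\kappa^2-\beta}.
\]
Set $\beta'=\beta\sinh^2\ell=\Lambda-2/t$. We have $\beta'<L^2$ and $4(\kappa^2-\omega^2)=2\Lambda-1-L^2$. Consequently,
\[
\Theta-\frac2t\le\beta'-1+\frac{\beta'(2\Lambda-1-L^2)}{L^2-\beta'}=\frac{\Lambda^2-L^2-(\Lambda-\beta')^2}{L^2-\beta'}=\frac{4\kappa^2-4/t^2}{L^2-\beta'}<0.\qedhere
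\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Part (1) follows from Propositions \ref{inside} and \ref{bijection}. The atom is given by Corollary \ref{atom}. On $\Cx$, the measure has the locally bounded density $(\pi\lambda)^{-1}\partial m/\partial\overline\lambda$ by Proposition \ref{C11}, and it is carried by $\Omega_t$ by Proposition \ref{nomass}. On $\Omega_t$, Proposition \ref{inside} identifies $m$ and shows that the density is real analytic. This density equals $(s_{\rho\rho}+s_{\theta\theta})/(4\pi r^2)$, which is positive by Proposition \ref{positive}. \qed

\section{The Brown measure of $Y_tP$}
\begin{proof}[Proof of Theorem \ref{projection}]
For $a=P$, we have
\[
\tau(qP)=\frac\alpha{u+v-2\cos\vt},\qquad\tau(q(1-P))=\frac{1-\alpha}v.
\]
The system \eqref{system} therefore reads
\[
\frac vr\,(1-r^2)=\frac{1-\alpha}\kappa,\qquad r(u+v-2\cos\vt)=\frac\alpha\kappa,\qquad\theta=\vt+t\kappa r\sin\vt,
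\]
with $ru+v/r=2\cosh\ell$. In particular $r<1$. The first equation and the last relation determine $v$ and $u$ in terms of $(r,\ell)$. The second equation may be replaced by the sum of the first two, namely
\[
2(\cosh\ell-r\cos\vt)=1/\kappa.
\]
Since $k=t\kappa$, this says $kr\cos\vt=x$. Setting $y=kr\sin\vt$, the remaining equations become
\[
kre^{i\vt}=x+iy,\qquad\theta=\vt+y.
\]
We have $uv=(v/r)(2\cosh\ell-v/r)$. So the constraints $u>0$, $uv>1$ amount to $e^{-\ell}<v/r<e^\ell$, which is \eqref{domainP}. By Theorem \ref{main}(1), the map $(\ell,y)\mapsto\lambda$ is a bijection onto $\Omega_t$ with real analytic inverse.

Next, $v\tau(q)=\kappa v/r$, so that
\[
m=\frac{1-\alpha}{1-r^2}-\frac{x+iy}t,\qquad s_\rho=\frac{2(1-\alpha)}{1-r^2}-\frac{2x}t,\qquad s_\theta=\frac{2y}t.
\]
The map $\ell\mapsto x$ has positive derivative, and $d\log k/dx=-j$. Let $\varrho^2=x^2+y^2=k^2r^2$. From $\rho=\log\varrho-\log k$ and $\theta=\arg(x+iy)+y$, we get
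\[
\frac{\partial(\rho,\theta)}{\partial(x,y)}=\begin{pmatrix}x/\varrho^2+j&y/\varrho^2\\-y/\varrho^2&x/\varrho^2+1\end{pmatrix},
\]
whose determinant is $\mathcal D=[(1+x)(1+jx)+jy^2]/\varrho^2$. Hence $\partial_\theta y-\partial_\rho x=(j-1)/\mathcal D$, and
\[
4\pi r^2w_t=s_{\rho\rho}+s_{\theta\theta}=\frac{4(1-\alpha)r^2}{(1-r^2)^2}-\frac{2(1-j)}{t\,\mathcal D}.\qedhere
\]
\end{proof}

\begin{rem}\label{compare}
For $a=P$, the functions $T$ and $f_t$ are the functions $T_\alpha$ and $f_{t,\alpha}$ of \cite{DH}, and both extend continuously to $z=0$. In the variable $w=(2\alpha-1+z)/(1-z)$, we have $f_t(z)=ze^{tw/2}$, and
\[
T(z)\ge t\quad\Longleftrightarrow\quad|w+1|^2\le\frac{4\alpha\Re w}{1-e^{-t\Re w}}.
\]
Suppose that this set of points $z$ is the closed exterior of a Jordan curve, as described in \cite{DH}. The map $f_t$ is continuous, one-to-one and proper on it, so its image is the closed exterior of the image curve. The support of the non-atomic part of $\mu_{Y_tP}$ is then the entire closed region bounded by the image curve. In other words, the inclusion of \cite{DH} is an equality.

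Another configuration also occurs. Let $4\alpha<t<-\log(1-\alpha)$, for instance $\alpha=0.999$ and $t=5$. Then $\Xi_t$ misses the circle $\{\Re w=0\}$. Yet it contains all large $z$, and also a neighborhood of the center $z=1-\alpha$ of that circle, where $w=1$. The support then has a hole. In this range, the level set $\{T=t\}$ is not a single Jordan curve, contrary to Lemma 3.1 in the arXiv version of \cite{DH}. That lemma is not used here.
\end{rem}

\section{The elliptic family}
\begin{proof}[Proof of Theorem \ref{elliptic}]
Let $s^\gamma_\delta(\lambda)=S^\gamma(t,\lambda,\delta|\lambda|)$ and $m^\gamma_\delta=\partial s_\delta^\gamma$. We use the coordinates $(\rho,\theta,\delta)$, with conjugate momenta $(p_\rho,p_\theta,p_\delta)$. By \eqref{pde1}, the function $W^\gamma=S^\gamma-\rho+t\Re\gamma/4$ satisfies
\[
\partial_tW^\gamma=(\mathcal H+\mathcal H')(dW^\gamma),\qquad\mathcal H'=\tfrac14\Re\big((\gamma-1)(p_\rho-ip_\theta)^2\big),
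\]
where $\mathcal H$ is the Hamiltonian appearing in \eqref{HJ}. Dilations are isometries of $\HH$, so $\mathcal H$ does not depend on $\rho$ or $\theta$. Hence the characteristic flows of $\mathcal H$ and $\mathcal H'$ commute. The flow of $\mathcal H'$ fixes $\delta$ and the momenta, and in time $t$ it translates $\rho+i\theta$ by $\frac12(1-\gamma)t(p_\rho-ip_\theta)$.

In particular, adding $\mathcal H'$ does not change the evolution of $\delta$. Since $\partial_\eps S^\gamma>0$, backward characteristics stay in $\{\delta>0\}$, as in Proposition \ref{char}. So the graph of $dW^\gamma$ at time $t$ is obtained by applying the flow of $\mathcal H+\mathcal H'$ to those points of the initial graph whose orbits remain in $\{\delta>0\}$. These points are the same for every $\gamma$. Thus the graph of $dW^\gamma$ is the image of the graph of $dW$ under the flow of $\mathcal H'$. This means that, for each $\delta>0$,
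\[
\Phi_\delta(\lambda):=\lambda\exp\big((1-\gamma)t(m_\delta(\lambda)-1/2)\big)
\]
is a bijection of $\Cx$ satisfying $m^\gamma_\delta\circ\Phi_\delta=m_\delta$. The last identity shows that its inverse is smooth. It preserves orientation, since it is at bounded distance from the identity in the coordinates $(\rho,\theta)$. Furthermore,
\[
\Phi_\delta^*(dm^\gamma_\delta\wedge d\log\lambda)=dm_\delta\wedge d\log\lambda.
\]
Therefore, for $\phi\in C_c^\infty(\Cx)$,
\[
\int\phi\,\Delta s^\gamma_\delta\,d^2\lambda=\int(\phi\circ\Phi_\delta)\,\Delta s_\delta\,d^2\lambda.
\]
Let $\delta\to0^+$. The left-hand side tends to $4\pi\int\phi\,d\mu_{b_ta}$, by integration by parts and monotone convergence. Define $\Phi$ on all of $\Cx$ using $m=\partial s$. By Proposition \ref{C11} and the boundedness of $m_\delta$, the functions $\phi\circ\Phi_\delta$ converge uniformly to $\phi\circ\Phi$, with supports in a fixed compact set. The functions $\Delta s_\delta$ are locally bounded from above and converge as distributions, so they converge vaguely as measures. Hence $\mu_{b_ta}=\Phi_*\mu_{Y_ta}$ on $\Cx$. The atoms at the origin agree because both measures have mass one.

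It remains to study $\Phi$, and we may assume $\gamma\ne1$. Put $k=(1-\gamma)t$, so that $\Re(1/k)\ge1/(2t)$. On $\Omega_t$, the Jacobian of $\Phi$ in the coordinates $(\rho,\theta)$ is
\[
|k|^2\big(|1/k+\partial m|^2-(\overline\partial m)^2\big).
\]
By Proposition \ref{positive}, we have $\overline\partial m>0$ and
\[
\Re(1/k+\partial m)-\overline\partial m\ge\frac1{2t}-\frac{s_{\theta\theta}}2>0.
\]
Thus $\Phi$ is a local diffeomorphism on $\Omega_t$.

Suppose that $\Phi(\lambda')=\Phi(\lambda)$ with $\lambda\in\Omega_t$ and $\lambda'\in\Cx\setminus\{\lambda\}$. Take a small disc $D$ centered at $\lambda$ and not containing $\lambda'$. By stability of the degree, $\Phi_\delta(D)$ contains a fixed neighborhood of $\Phi(\lambda)$ for all small $\delta$. It then contains $\Phi_\delta(\lambda')$, which contradicts the injectivity of $\Phi_\delta$.

Finally, $\Phi$ maps $\Cx$ onto itself, as a locally uniform limit of bijections with uniformly bounded displacement in $(\rho,\theta)$. So it maps $\Omega_t$ bijectively onto the complement of $\Phi(f_t(\Xi_t))$. By \eqref{outside}, $\Phi\circ f_t=f_{\gamma t}$ on $\Xi_t$.
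\end{proof}

\begin{rem}\label{EHrem}
For $a\ge0$, it is proved in \cite{EH} that the support of $\mu_{b_ta}$ in $\Cx$ lies in the complement of $f_{\gamma t}(\operatorname{int}\Xi_t)$. The reverse inclusion now follows. Indeed, a nonzero point outside the support has the form $\Phi(\lambda)$ with $\lambda\notin\overline{\Omega_t}$. By Proposition \ref{bijection} and invariance of domain, $f_t^{-1}(\lambda)$ is an interior point of $\Xi_t$.
\end{rem}

\section{Convergence of the eigenvalue distribution}
Let $\tr$ be the normalized trace. We realize $U^N$ as the solution of $dU=i\,dX\,U-\frac12U\,dt$, where $X$ is a Hermitian Brownian motion with $dX\,A\,dX=\tr(A)\,dt$. Fix a function $\phi\in C_c^\infty(\Cx)$ with $\phi\ge0$ and $\int\phi\,d^2\lambda=1$, and write $\langle F\rangle=\int\phi F\,d^2\lambda$. In this section, $C$ denotes constants depending only on $\phi$.

\subsection{Two deterministic estimates}
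The quadratic term $\Re(n^2)$ in \eqref{pde1} has no sign. The first estimate shows that it becomes harmless after averaging over $\lambda$.

\begin{lem}\label{det}
Let $B$ be an $N\times N$ matrix, $F_\eps(\lambda)=\tr\log(|B-\lambda|^2+\eps^2)$ and $n=\lambda\partial_\lambda F_\eps$. Then:
\begin{enumerate}
\item $|\langle n^2-n\rangle|\le C$ for all $\eps>0$;
\item $0\le\langle F_\eps-F_0\rangle\le C(1+\|B\|)\,\eps^{1/N}$ for $0<\eps\le1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The function $F_\eps$ is smooth and subharmonic, and $\partial_\lambda F_\eps=1/\lambda+O(|\lambda|^{-2})$ at infinity. Hence $\partial_\lambda F_\eps=\int(\lambda-z)^{-1}\mu(dz)$ for a probability measure $\mu$ with locally bounded density. It follows that $|\langle n\rangle|\le C$. Moreover,
\[
\langle n^2\rangle=\iint\frac{\psi(z)-\psi(z')}{z-z'}\,\mu(dz)\mu(dz'),\qquad\psi(z)=\int\frac{\lambda^2\phi(\lambda)}{\lambda-z}\,d^2\lambda.
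\]
The function $\psi$ is the Cauchy transform of a smooth compactly supported function, so it is Lipschitz on $\C$. This proves (1).

(2) Let $\chi(\lambda)=\prod_j(\lambda-\lambda_j)$ be the characteristic polynomial of $B$. Let $K^2$ be the maximum of $1+\|B-\lambda\|^2$ on the support of $\phi$. Expanding in powers of $\eps^2$ gives, on this support,
\[
\det(|B-\lambda|^2+\eps^2)\le|\chi(\lambda)|^2+\eps^2K^{2N}.
\]
Using $1+x^{2N}\le e^{2Nx}$ for $x\geq0$, and then the inequality between geometric and arithmetic means, we get
\[
F_\eps-F_0\le2K\eps^{1/N}|\chi(\lambda)|^{-1/N}\le2K\eps^{1/N}\,\frac1N\sum_{j=1}^N\frac1{|\lambda-\lambda_j|}.
\]
Integrating against $\phi$ proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{matrix}}
Let $S^N(t,\lambda,\eps)=\tr\log(|U^N_tA_N-\lambda|^2+\eps^2)$. For each fixed time, $U^N_tA_N$ converges almost surely in $*$-distribution to $Y_ta$. This is Biane's theorem \cite{Biane}, combined with asymptotic freeness for unitarily invariant ensembles and concentration of measure; see also \cite{CDK}. Since the norms are bounded,
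\begin{equation}\label{conv}
\langle S^N(t,\cdot,\eps)\rangle\longrightarrow\langle S(t,\cdot,\eps)\rangle\quad\text{almost surely, for all fixed }t\geq0,\ \eps>0.
\end{equation}
As $S^N$ increases with $\eps$, we deduce that $\limsup_N\langle S^N(t,\cdot,0)\rangle\le\langle s(t,\cdot)\rangle$ almost surely. We now prove the matching lower bound.

The computation of Proposition \ref{pde} applies to matrices without change, except that a martingale term appears. With $D=U^N_tA_N-\lambda$, $Q=(D^*D+\eps^2)^{-1}$ and $n=\lambda\partial_\lambda S^N$, it gives
\[
dS^N=\Big(\frac{r^2}4(\partial_\eps S^N)^2+\Re(n^2-n)\Big)dt+\tr(\mathsf K\,dX),\qquad\mathsf K=i(\lambda QD^*-\overline\lambda DQ).
\]
The quadratic variation of the last term is $N^{-2}\tr(\mathsf K^2)\,dt$, and
\[
\tr(\mathsf K^2)\le4r^2\tr Q=\frac{2r^2}\eps\,\partial_\eps S^N.
\]

Fix $0<h<\min(t,1)$. We let the regularization decrease with time, by setting
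\[
\eps(t')=(t-t')+\sqrt{\eps_N^2+\varsigma(t-t')},\qquad t-h\le t'\le t,\qquad\eps_N=e^{-N^{3/2}},\quad\varsigma=N^{-7/4}.
\]
Let $\Psi(t')=\langle S^N(t',\cdot,\eps(t'))\rangle$. Let $\mathcal M$ be its martingale part, started at time $t-h$, and let $[\mathcal M]$ be the quadratic variation of $\mathcal M$. By Lemma \ref{det}(1) and Jensen's inequality,
\[
d\Psi\ge\Big(\Big\langle\frac{r^2}4(\partial_\eps S^N)^2+\dot\eps\,\partial_\eps S^N\Big\rangle-C\Big)dt'+d\mathcal M,\qquad d[\mathcal M]\le\frac2{N^2\eps}\langle r^2\partial_\eps S^N\rangle\,dt'.
\]
The exponential martingale inequality gives
\[
\mathbb P\Big(\mathcal M_t+\frac{N^{1/4}}2[\mathcal M]_t<-h\Big)\le e^{-hN^{1/4}}.
\]
By the Borel--Cantelli lemma, almost surely and for all large $N$,
\begin{align*}
\Psi(t)-\Psi(t-h)&\ge-Ch+\int_{t-h}^t\Big\langle\frac{r^2}4(\partial_\eps S^N)^2-\Big(|\dot\eps|+\frac{r^2\varsigma}\eps\Big)\partial_\eps S^N\Big\rangle dt'\\
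&\ge-Ch-C\int_{t-h}^t\Big(\dot\eps^2+\frac{\varsigma^2}{\eps^2}\Big)dt'.
\end{align*}
In the second line we completed the square, using that $r$ is bounded above and below on the support of $\phi$. The last integral is at most
\[
2h+2\varsigma\log(1+\varsigma h/\eps_N^2)=2h+O(N^{-1/4}).
\]

Since $\eps(t-h)\ge h$, we have $\Psi(t-h)\ge\langle S^N(t-h,\cdot,h)\rangle$. Since $\eps(t)=\eps_N$ and $\eps_N^{1/N}\to0$, Lemma \ref{det}(2) shows that $\Psi(t)-\langle S^N(t,\cdot,0)\rangle\to0$. Together with \eqref{conv}, this yields
\[
\liminf_N\,\langle S^N(t,\cdot,0)\rangle\ge\langle S(t-h,\cdot,h)\rangle-Ch\qquad\text{almost surely.}
\]
As $h\to0$ along a sequence, the right-hand side tends to $\langle s(t,\cdot)\rangle$. This follows from Corollary \ref{atom} if $a\ne0$, and it is obvious if $a=0$.

We have shown that $\langle S^N(t,\cdot,0)\rangle\to\langle s(t,\cdot)\rangle$ almost surely. This holds simultaneously for a countable family of functions $\phi$ which separates locally integrable functions on $\Cx$. The empirical eigenvalue distributions are supported in a fixed disc, and $S^N(t,\cdot,0)$ are their logarithmic potentials. Any weak limit point therefore has the same potential as $\mu_{Y_ta}$ almost everywhere, and so it equals $\mu_{Y_ta}$. \qed

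\end{document}
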